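# SU(2)-Cyclic Surgeries Need Not Be Exceptional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $(-2,3,7)$-pretzel knot has exactly five nontrivial $SU(2)$-cyclic surgeries, with coefficients $18,\frac{37}{2},\frac{56}{3},19,20$. The $\frac{56}{3}$-surgery is hyperbolic. This answers the question of Sivek and Zentner whether a non-torus knot can have more than three such surgeries. We also construct closed irreducible 3-manifolds of arbitrarily large simplicial volume all of whose $SL(2,\mathbb C)$ representations are cyclic. This answers the $SU(2)$ case of a question of Zentner on mixed manifolds.

## 1. Introduction

**Definition 1.1.** Let $\Gamma$ be $SU(2)$, $SO(3)$ or $SL(2,\mathbb C)$. A closed orientable 3-manifold is *$\Gamma$-cyclic* if every homomorphism from its fundamental group to $\Gamma$ has cyclic image.

For a knot $K\subset S^3$, let $E(K)$ be its exterior, $m,l$ its meridian and longitude, and $K(r)$ the result of $r$-surgery. We call $r$ a $\Gamma$-cyclic surgery if $K(r)$ is $\Gamma$-cyclic, and a cyclic surgery if $\pi_1(K(r))$ is cyclic. We write $\triangle(\frac{p_1}{q_1},\frac{p_2}{q_2})=|p_1q_2-p_2q_1|$.

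**Theorem 1.2** (Culler–Gordon–Luecke–Shalen [6]). *Any two cyclic surgeries on a non-torus knot satisfy $\triangle(r_1,r_2)\le 1$.*

Kronheimer and Mrowka [8] showed that an $SU(2)$-cyclic surgery on a nontrivial knot has $|r|>2$. Lin extended their method to compare two surgeries.

**Theorem 1.3** (Lin [9]). *Any two $SU(2)$-cyclic surgeries $r_i=p_i/q_i$ on a nontrivial knot satisfy $\triangle(r_1,r_2)\le |p_1|+|p_2|$.*

Let $P$ be the $(-2,3,7)$-pretzel knot, with the handedness for which $P(18)$ and $P(19)$ are lens spaces [7].

**Example 1.4** (Dunfield, see [9]). The graph manifold $P(\frac{37}{2})$ is $SO(3)$-cyclic, hence $SU(2)$-cyclic.

This manifold belongs to a family found by Motegi [12]. Other $SU(2)$-cyclic surgeries give the connected sum of $\mathbb{RP}^3$ with a lens space [15]. To our knowledge, all the $SU(2)$-cyclic surgeries on knots in $S^3$ recorded so far are graph manifolds.

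Sivek and Zentner conjectured that only torus knots have infinitely many $SU(2)$-cyclic surgeries [13]. In [14] they asked whether a non-torus knot can have more than three nontrivial ones. They also noted that the largest known distance between two $SU(2)$-cyclic fillings of a one-cusped hyperbolic manifold was $3$. Our main theorem is the following.

**Theorem 1.5.** *Let $r\in\mathbb Q$.*

- *$P(r)$ is $SU(2)$-cyclic if and only if $r\in\{18,\frac{37}{2},\frac{56}{3},19,20\}$.*
- *$P(r)$ is $SO(3)$-cyclic if and only if $r\in\{18,\frac{37}{2},19\}$.*

The knot $P$ is hyperbolic, and its nontrivial non-hyperbolic surgeries are $16,17,18,\frac{37}{2},19,20$ (see [10]). Since $\triangle(20,\frac{56}{3})=4$, we get:

**Corollary 1.6.** *An $SU(2)$-cyclic surgery on a knot in $S^3$ can be a hyperbolic manifold. A hyperbolic knot can have five nontrivial $SU(2)$-cyclic surgeries, including one with denominator $3$ and a pair at distance $4$.*

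Zentner [17, Question 10.2] asked whether hyperbolic or mixed manifolds can be $SU(2)$-cyclic or $SO(3)$-cyclic. Here *mixed* means that the JSJ decomposition is nontrivial and has a hyperbolic piece. Hyperbolic examples were found among branched double covers [5, 14]. We obtain mixed examples as follows.

Let $N$ be the orientable $I$-bundle over the Klein bottle. We have
$$\pi_1(N)=\langle u,v\mid uvu^{-1}=v^{-1}\rangle,\qquad \pi_1(\partial N)=\langle u^2,v\rangle .$$
For a knot $K$ and an integer $p$, form $Y(K,p)=E(K)\cup N$ by identifying $u^2$ with $m$ and $v$ with $m^pl$.

**Theorem 1.7.** *$Y(K,p)$ is $SU(2)$-cyclic if and only if $K(p)$ is $SO(3)$-cyclic. If $p$ is a cyclic surgery, then $Y(K,p)$ is $SL(2,\mathbb C)$-cyclic.*

**Corollary 1.8.** *There are closed irreducible mixed 3-manifolds of arbitrarily large simplicial volume which are $SL(2,\mathbb C)$-cyclic, and in particular $SU(2)$-cyclic.*

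Baldwin and Sivek [2] proved that a knot in $S^3$ with infinitely many $SL(2,\mathbb C)$-cyclic surgeries is a torus knot. General manifolds behave differently.

**Corollary 1.9.** *There is an irreducible 3-manifold, whose boundary is a torus lying in a hyperbolic JSJ piece, which has infinitely many $SL(2,\mathbb C)$-cyclic Dehn fillings.*

**Remark 1.10.** We do not settle the conjecture of Sivek and Zentner. We also do not know whether five is the maximum for non-torus knots.

Section 2 describes the representations of the group of $P$ and their values on the boundary torus. Section 3 contains the proofs of the theorems and corollaries.

## 2. Preliminaries

We identify $SU(2)$ with the unit quaternions, so that $\operatorname{tr}g=2\operatorname{Re}g$. For $g,h\in SU(2)$ we have
$$g^2=(\operatorname{tr}g)\,g-1,\qquad g^{-1}=\operatorname{tr}g-g,\qquad ghg=\operatorname{tr}(gh)\,g-h^{-1}.\tag{1}$$
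The last formula is the first one, applied to $gh$ and multiplied on the right by $h^{-1}$. We begin with a standard fact.

**Lemma 2.1.** *The surgery $\frac pq$ on $K$ is $SU(2)$-cyclic if and only if no non-abelian $\rho:\pi_1(E(K))\to SU(2)$ satisfies $\rho(m^pl^q)=1$. It is $SO(3)$-cyclic if and only if no such $\rho$ satisfies $\rho(m^pl^q)=\pm1$. For odd $p$ the two conditions agree.*

*Proof.* An abelian representation factors through $H_1(E(K))=\mathbb Z$, so it is cyclic. Every $SO(3)$ representation of $\pi_1(E(K))$ lifts to $SU(2)$, because $H^2(E(K);\mathbb Z_2)=0$. It is cyclic exactly when the lift is abelian. Finally, multiplying $\rho$ by the central representation $m\mapsto-1$ multiplies $\rho(m^pl^q)$ by $(-1)^p$. ∎

The knot $P$ is obtained from the $(3,5)$-torus knot by adding a full twist on two strands. The presentation of Clay and Watson [4] for such twisted torus knots gives
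$$G=\pi_1(E(P))=\langle a,b\mid a^2b^{-1}a^2=b^2ab^2\rangle,\tag{2}$$
with meridian $m=a^{-1}b^2$. Put $n=aba^2$.

**Lemma 2.2.** *We have $n=m^{18}l$ and $mn=ab^{-1}a^2b^{-1}a^2$.*

*Proof.* Using the relation twice, we find
$$mn=a^{-1}(b^2ab^2)b^{-1}a^2=ab^{-1}(a^2b^{-1}a^2)=abab^2=nm.$$
Since $P$ is hyperbolic, the centralizer of $m$ is $\langle m,l\rangle$. In homology $a=5m$ and $b=3m$, so $n=m^{18}l^e$ for some integer $e$.

Killing $n$ gives $b=a^{-3}$, so it makes $G$ cyclic. The same is then true of the primitive peripheral element of which $n$ is a power. By Theorem 1.2, the only cyclic surgeries on $P$ are $\frac10$, $18$ and $19$. Hence $e=0$ or $e=1$.

If $e=0$, then killing $m^2$ would make $G$ cyclic. But that quotient contains the non-abelian fundamental group of the branched double cover $\Sigma(2,3,7)$. So $e=1$. ∎

The character variety of $P$ is well known (see [11]). We derive a parametrization adapted to our purpose. Given a representation, we denote elements of $G$ and their images by the same letters, and we put
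$$x=\operatorname{tr}a,\qquad y=\operatorname{tr}b,\qquad z=\operatorname{tr}ab.$$

**Lemma 2.3.** *Two non-commuting elements $a,b\in SU(2)$ satisfy the relation in (2) if and only if*
$$x\ne0,\pm1,\qquad y=\frac{x}{x^2-1},\qquad z=\frac{x^2-1}{x^2}.\tag{3}$$
*In this case $\operatorname{tr}(a^2b^{-1})=1/x$.*

*Proof.* Set
$$U=\operatorname{tr}(a^2b^{-1})=x(xy-z)-y,\qquad V=\operatorname{tr}(b^2a)=yz-x.$$
By (1), the relation reads
$$U(xa-1)-b=V(yb-1)-x+a.$$
The quaternions $1,a,b$ are linearly independent over $\mathbb R$, so this is equivalent to
$$Ux=1,\qquad Vy=-1,\qquad U=V+x.$$
These equations give $1/y=x-1/x$ and $yz=V+x=1/x$, which is (3). Conversely, (3) gives $U=1/x$ and $V=1/x-x=-1/y$, and all three equations hold. ∎

The next lemma is the key to the main theorem.

**Lemma 2.4.** *For a non-abelian representation $G\to SU(2)$, we have $\operatorname{Im}n\neq0$ and*
$$\operatorname{Im}m=y\operatorname{Im}n,\qquad \operatorname{Im}(mn)=-\frac1x\operatorname{Im}n,\qquad \operatorname{Im}(mn^2)=-\frac1{xy^2}\operatorname{Im}n .$$

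*Proof.* Let $\Pi$ be the orthogonal projection of the quaternions onto the plane perpendicular to $1$ and $a$. Every $w$ in this plane satisfies $wa=a^{-1}w$. It follows that $\Pi(a^iga^j)=a^{i-j}\Pi(g)$ for every quaternion $g$.

Put $w=a^{-1}\Pi(b)$, which is nonzero because $a$ and $b$ do not commute. By (1) and Lemmas 2.2 and 2.3,
$$\Pi(n)=w,\qquad \Pi(m)=a^{-1}\Pi(yb-1)=yw,$$
$$\Pi(mn)=a^{-1}\Pi(b^{-1}a^2b^{-1})=a^{-1}\Pi\Big(\frac1x\,b^{-1}-a^{-2}\Big)=-\frac1x\,w.$$
In particular $n\ne\pm1$. Each peripheral element commutes with $n$, so its imaginary part is a real multiple of $\operatorname{Im}n$. The multiple can be read off after applying $\Pi$, which proves the first two formulas.

Now write
$$m=\cos\theta+\xi\sin\theta,\qquad n=\cos\varphi+\xi\sin\varphi,\tag{4}$$
where $\xi$ is a unit imaginary quaternion. Then
$$\sin(\theta+2\varphi)\sin\theta=\sin^2(\theta+\varphi)-\sin^2\varphi=\Big(\frac1{x^2}-1\Big)\sin^2\varphi=-\frac{\sin^2\varphi}{xy}.$$
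Dividing by $\sin\theta=y\sin\varphi$ gives the third formula. ∎

We will also need two explicit paths of representations. Let
$$I_1=\Big[\frac43,\frac{199}{100}\Big],\qquad I_2=\Big[\frac7{12},\frac79\Big].$$

**Lemma 2.5.** *There is a continuous family of non-abelian representations $\rho_x:G\to SU(2)$, for $x\in I_1\cup I_2$, with $\operatorname{tr}\rho_x(a)=x$.*

*Proof.* Define $y,z$ by (3). Then
$$\kappa:=4+xyz-x^2-y^2-z^2=-\frac{R(x^2)}{x^4(x^2-1)^2},$$
where $R(X)=X^5-6X^4+8X^3+X^2-4X+1$.

At $x=\frac7{12},\frac79,\frac43,\frac{199}{100}$, the values of $\kappa$ to three decimals are $0.119$, $0.093$, $0.092$, $0.029$. So $R$ is negative at the squares of these four numbers. Also $R(-1)=-9$ and $R(0)=R(1)=R(4)=1$. Hence the five roots of $R$ lie in the intervals
$$(-1,0),\quad \big(0,\tfrac{49}{144}\big),\quad \big(\tfrac{49}{81},1\big),\quad \big(1,\tfrac{16}{9}\big),\quad \big((\tfrac{199}{100})^2,4\big).$$
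It follows that $\kappa>0$ on $I_1\cup I_2$. Put
$$a=\frac x2+\frac{\sqrt{4-x^2}}2\,\mathbf i,\qquad b=\frac y2+\frac{xy-2z}{2\sqrt{4-x^2}}\,\mathbf i+\sqrt{\frac{\kappa}{4-x^2}}\;\mathbf j .$$
These are non-commuting unit quaternions, and $a,b,ab$ have traces $x,y,z$. By Lemma 2.3 they define a representation. ∎

For $\rho_x$ we use the notation (4), and we measure angles in degrees from now on. Choose $\xi$ so that $0<\theta<180$. We have $\sin\varphi=(\sin\theta)/y$, with $y>0$ on $I_1$ and $y<0$ on $I_2$. So we can take $\varphi\in(0,180)$ on $I_1$ and $\varphi\in(-180,0)$ on $I_2$. Both angles are then continuous functions of $x$, determined by
$$2\cos\theta=\operatorname{tr}(a^{-1}b^2)=xy^2-x-\frac1x,\qquad 2\cos\varphi=\operatorname{tr}(a^3b)=(x^2-1)z-xy .$$
Their values at the endpoints, rounded to the digits shown, are as follows.

| | $x$ | $2\cos\theta$ | $2\cos\varphi$ | $\theta$ | $\varphi$ |
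|---|---|---|---|---|---|
| $I_1$ | $4/3$ | $1.8350$ | $-1.9454$ | $23.4$ | $166.6$ |
| $I_1$ | $199/100$ | $-1.5931$ | $0.8748$ | $142.8$ | $64.1$ |
| $I_2$ | $7/9$ | $0.9512$ | $1.7892$ | $61.6$ | $-26.5$ |
| $I_2$ | $7/12$ | $-1.8416$ | $1.7948$ | $157.0$ | $-26.2$ |

## 3. Proof of the Theorems and Corollaries

### 3.1. Proof of the main theorem

Write $r=\frac pq$ in lowest terms with $q\ge1$, and put $j=p-18q$. Then $j$ is coprime to $q$ and has the same parity as $p$. By Lemma 2.2,
$$m^pl^q=m^jn^q .$$

**(1) The five surgeries are $SU(2)$-cyclic.** Fix a non-abelian representation $G\to SU(2)$. By Lemma 2.1, it suffices to show that $m^jn^q\ne1$ in each of the five cases.

For $r=18,19,\frac{37}{2}$, this element is $n$, $mn$, $mn^2$ respectively. By Lemma 2.4, each has nonzero imaginary part.

For $r=20$, suppose $m^2n=1$. Then $mn=m^{-1}$, and comparing imaginary parts gives $-1/x=-y$. This is impossible, since $xy=x^2/(x^2-1)\ne1$.

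For $r=\frac{56}{3}$, suppose $m^2n^3=1$. Then $mn^2=(mn)^{-1}$, and comparing imaginary parts gives
$$-\frac1{xy^2}=\frac1x .$$
Thus $y^2=-1$. This is impossible, since traces in $SU(2)$ are real.

**(2) There are no others.** We apply the intermediate value theorem along paths of representations, as in [13, Section 3]. Suppose $r$ is $SU(2)$-cyclic, and consider the continuous function
$$F=j\theta+q\varphi\quad\text{on } I_1\cup I_2 .$$
By Lemma 2.1, $F$ avoids $360\mathbb Z$. If $j$ is odd, it avoids $180\mathbb Z$.

Let $D_i$ be the change of $F$ along $I_i$, with the endpoints taken in the order of the table. Then $|D_i|<360$, and $|D_i|<180$ if $j$ is odd. The table gives
$$D_1=Aj-Bq,\qquad D_2=Cj+Eq,$$
where
$$119<A<120,\qquad 102<B<103,\qquad 95<C<96,\qquad 0<E<1 .$$

From $|D_1|<360$ we get $q<(120|j|+360)/102$. From $|D_2|<360$ we then get
$$95|j|<360+q<364+1.2|j| .$$
So $|j|\le3$ and $q\le7$. We go through the possible values of $j$.

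- If $|j|=3$, then $|D_2|>285-7>180$, a contradiction.
- If $j=-2$, then $238+102q<|D_1|<360$, so $q=1$. Along $I_1$, the function $F$ goes from a value above $119$ to a value below $-221$. So it vanishes somewhere, a contradiction.
- If $j=-1$, then $|D_1|>221$, a contradiction.
- If $j=0$, then $q=1$ and $r=18$.
- If $j=1$, then $102q<120+180$. So $q\le2$, and $r$ is $19$ or $\frac{37}2$.
- If $j=2$, then $q$ is odd and $102q<240+360$, so $q\in\{1,3,5\}$. For $q=5$, the function $F$ goes along $I_2$ from a value below $-8$ to a value above $182$, a contradiction. So $r$ is $20$ or $\frac{56}{3}$.

This proves the first assertion of Theorem 1.5.

**(3) The $SO(3)$ case.** By Lemma 2.1, an $SO(3)$-cyclic surgery is one of the five above. The elements $n$, $mn$, $mn^2$ are never $\pm1$ in a non-abelian representation. So $18$, $19$ and $\frac{37}2$ are $SO(3)$-cyclic.

For $r=20$ and $r=\frac{56}3$, the table shows that $F(\frac79)<100$ and $F(\frac7{12})>230$. Hence $F=180$ somewhere on $I_2$, and there $m^jn^q=-1$. By Lemma 2.1, these two surgeries are not $SO(3)$-cyclic. ∎

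### 3.2. Mixed manifolds

The idea of gluing a Seifert fiber to a meridian is Motegi's [12]. We combine it with the fact that $-1$ is the only involution in $SL(2,\mathbb C)$. That fact also underlies the examples with an $\mathbb{RP}^3$ summand in [17].

*Proof of Theorem 1.7.* Write $Y=Y(K,p)$ and $G_K=\pi_1(E(K))$. The group $\pi_1(Y)$ is generated by $G_K$ and $u$, and $u^2=m$. So $H_1(Y)$ is generated by $u$, and every abelian representation of $\pi_1(Y)$ is cyclic.

Let $\rho:\pi_1(Y)\to SL(2,\mathbb C)$ be a representation. Assume either that $\pi_1(K(p))$ is cyclic, or that $K(p)$ is $SO(3)$-cyclic and $\rho$ takes values in $SU(2)$. We show that $\rho$ is abelian. There are two cases.

(1) Suppose $\rho(m)=\pm1$. Since $m$ normally generates $G_K$, we have $\rho(G_K)\subset\{\pm1\}$. The image of $\rho$ is then generated by $\rho(u)$ and central elements, so it is abelian.

(2) Suppose $\rho(m)\ne\pm1$. Then the centralizer $Z$ of $\rho(m)$ in $SL(2,\mathbb C)$ is abelian. Both $u$ and $v$ commute with $m=u^2$, so $\rho(u),\rho(v)\in Z$. The relation $uvu^{-1}=v^{-1}$ now gives $\rho(v)^2=1$. Therefore
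$$\rho(m^pl)=\rho(v)=\pm1 .$$
Modulo $\pm1$, the restriction of $\rho$ to $G_K$ factors through $\pi_1(K(p))$, so by assumption it has cyclic image. Thus $\rho(G_K)$ is abelian. It contains $\rho(m)$, so it lies in $Z$. Hence the whole image of $\rho$ lies in $Z$.

For the converse, suppose $K(p)$ is not $SO(3)$-cyclic. Lemma 2.1 gives a non-abelian $\rho:G_K\to SU(2)$ with $\rho(m^pl)=\pm1$. Send $u$ to a square root of $\rho(m)$ in $SU(2)$, and send $v$ to $\rho(m^pl)$. This extends $\rho$ to $\pi_1(Y)$, so $Y$ is not $SU(2)$-cyclic. ∎

*Proof of Corollary 1.8.* Baker [1] proved that there are hyperbolic knots $K\subset S^3$ of arbitrarily large volume with an integral lens space surgery $p$. Both $E(K)$ and $N$ are irreducible with incompressible boundary. So $Y(K,p)$ is irreducible, and these are its JSJ pieces.

Simplicial volume is additive along incompressible tori and vanishes on $N$ [16]. Hence $Y(K,p)$ has the same simplicial volume as $E(K)$, which is a fixed positive multiple of the hyperbolic volume of $K$. Now apply Theorem 1.7. ∎

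*Proof of Corollary 1.9.* There is a knot in a solid torus $W$, with hyperbolic exterior $X$, on which a nontrivial integral surgery gives a solid torus ([3]; see also [10]). Attach $N$ to $X$ along the boundary torus of this knot. Identify $u^2$ with the meridian and $v$ with the surgery slope. The resulting manifold $M$ is irreducible, and its boundary $\partial W$ lies in the hyperbolic piece $X$.

Each of the infinitely many slopes on $\partial W$ at distance one from the meridian of $W$ fills $W$ to $S^3$. Our knot then becomes a knot $K\subset S^3$, and the surgery slope becomes an integer $p$. The manifold $K(p)$ is a union of two solid tori, so $p$ is a cyclic surgery. The corresponding filling of $M$ is $Y(K,p)$, which is $SL(2,\mathbb C)$-cyclic by Theorem 1.7. ∎

## References

1. K. L. Baker, *Surgery descriptions and volumes of Berge knots I: large volume Berge knots*, J. Knot Theory Ramifications 17 (2008).
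2. J. A. Baldwin and S. Sivek, *Torus knots, the A-polynomial, and SL(2,C)*, preprint (2024).
3. J. Berge, *The knots in $D^2\times S^1$ which have nontrivial Dehn surgeries that yield $D^2\times S^1$*, Topology Appl. 38 (1991).
4. A. Clay and L. Watson, *Left-orderable fundamental groups and Dehn surgery*, Int. Math. Res. Not. (2013).
5. C. Cornwell, *Character varieties of knot complements and branched double-covers via the cord ring*, arXiv:1509.04962.
6. M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).
7. R. Fintushel and R. J. Stern, *Constructing lens spaces by surgery on knots*, Math. Z. 175 (1980).
8. P. B. Kronheimer and T. S. Mrowka, *Dehn surgery, the fundamental group and SU(2)*, Math. Res. Lett. 11 (2004).
9. J. Lin, *SU(2)-cyclic surgeries on knots*, arXiv:1307.0070.
10. B. Martelli and C. Petronio, *Dehn filling of the "magic" 3-manifold*, Comm. Anal. Geom. 14 (2006).
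11. T. W. Mattman, *The Culler–Shalen seminorms of the $(-2,3,n)$ pretzel knot*, J. Knot Theory Ramifications 11 (2002).
12. K. Motegi, *Haken manifolds and representations of their fundamental groups in SL(2,C)*, Topology Appl. 29 (1988).
13. S. Sivek and R. Zentner, *SU(2)-cyclic surgeries and the pillowcase*, arXiv:1710.01957.
14. S. Sivek and R. Zentner, *A menagerie of SU(2)-cyclic 3-manifolds*, arXiv:1910.13270.
15. S. Sivek and R. Zentner, *Surgery obstructions and character varieties*, arXiv:1912.01866.
16. T. Soma, *The Gromov invariant of links*, Invent. Math. 64 (1981).
17. R. Zentner, *A class of knots with simple SU(2) representations*, arXiv:1501.02504.
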